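# Minimum Nonobtuse Triangulation: Hardness and Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a smallest Steiner triangulation with no obtuse angle. We show that (1) minimizing either the number of Steiner points or the number of triangles is NP-hard, even for a convex polygon, and (2) any planar straight line graph can be meshed in polynomial time with $O(\log\Delta)$ times the minimum number of nonobtuse triangles, where $\Delta$ is the ratio of its diameter to its smallest feature. For $n$ vertices with polynomially bounded integer coordinates, this improves the approximation ratio from $O(n^{3/2})$ to $O(\log n)$.

## 1 Introduction

We consider triangular meshes that must meet a requirement of shape and a requirement of size. No angle may exceed $90^\circ$, a condition that gives finite element methods a discrete maximum principle. Subject to this, the mesh should be as small as the particular input allows. The input is a planar straight line graph $G$ with $n$ vertices, which we take to include the edges of its convex hull. The mesh must triangulate the hull, use every vertex of $G$, and cover each edge of $G$ by mesh edges. Its other vertices are *Steiner points*.

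Much is known about the worst case. Baker, Grosse, and Rafferty [3] constructed nonobtuse meshes of polygons, and Bern, Mitchell, and Ruppert [7] showed that $O(n)$ triangles suffice. General graphs are harder, because a Steiner point on one edge can force another on the next. Some graphs need $\Omega(n^2)$ triangles [4], and Bishop [8] proved that $O(n^{5/2})$ always suffice. Since every mesh has at least $n-2$ triangles, his method comes within a factor $O(n^{3/2})$ of the minimum; we know of no better previous guarantee. Quadtrees and Delaunay refinement [6, 11] come within a constant factor of the best mesh with no *small* angles, but that mesh can be far larger than the best nonobtuse one.

Minimum nonobtuse triangulation was the subject of the 2025 Computational Geometry Challenge, whose leading entries used local search [1, 2]. Fekete et al. [9] list its complexity for simple polygons and polygons with holes as open. Abrahamsen et al. [1] note that the complexity is unknown whether one counts Steiner points or triangles. We show that all of these versions are NP-hard, and give an approximation algorithm for the number of triangles.

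Our algorithm combines circle packing [7] with the propagation paths of Bishop [8], who showed that such a path can be bent by an amount quadratic in the lengths of its steps. The new ingredient is a spacing function, defined from these paths, that every nonobtuse mesh must respect. It plays the part that local feature size plays in the analysis of Ruppert [11].

The paper has three parts. First, in Section 2, we use circle packing to reduce meshing to the choice of points on the input edges. Second, in Section 3, we prove hardness for convex polygons, and hence for point sets in convex position. The proof also applies to acute triangulations. Finally, in Sections 4 and 5, we define the spacing function and construct a mesh that follows it. On each input edge, this mesh has $O(\log\Delta)$ times as many vertices as any nonobtuse mesh must have on that edge. Our algorithms use exact real arithmetic with square roots.

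## 2 Circle Packing

We begin with some known facts. The *diametral disk* of a segment has that segment as a diameter. The *strip* of a segment is the closed set of points that project perpendicularly onto it.

**Lemma 1** (standard; see [8]). *A nonobtuse triangulation of a convex region is a Delaunay triangulation. No vertex lies in the open diametral disk of an edge, and each vertex of a triangle lies in the strip of the opposite side.*

**Lemma 2** (Bern et al. [7]). *Suppose that a bounded, simply connected region lies outside a family of disks, and its boundary consists of $k$ arcs of these disks meeting at tangencies. In polynomial time one can pack $O(k)$ more disks into it, leaving only gaps with three or four sides.*

Scale $G$ so that the least distance from a vertex to another vertex, or to a nonincident edge, is $10$. Let its diameter be $10\Delta$. Then $n=O(\Delta^2)$, and if the original coordinates are integers of size at most $U$, then $\Delta=O(U^2)$. Let $X$ be the set of points on edges that are at distance at least $1$ from every vertex.

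Inside an open disk that contains no vertex, the edges of $G$ form disjoint chords. Those near the center are linearly ordered.

**Lemma 3.** *If $x$ is at distance at least $R$ from every vertex, then among any three edges passing within $R/3$ of $x$, one separates the other two in the disk of radius $R$ about $x$.*

**Proof:** Otherwise the three chords would cut off three disjoint arcs, each of more than $120^\circ$. □

Let $P\subset X$ be finite and contain the two extreme points of $X$ on each edge. A *subsegment* joins two consecutive points of $P$ on an edge. We call $P$ *good* if every subsegment $I$ satisfies two conditions:

- **(G1)** The midpoint of $I$ is at distance at least $10|I|$ from every vertex.
- **(G2)** The closed diametral disk of $I$ contains no point of $P$ except the ends of $I$.

By (G1) and our scaling, this disk can meet the unit disk about a vertex only at an end of $I$.

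We now turn a good set into a mesh. Bishop [8], adapting [7], does this for triangular faces, and we use his device of placing a small disk wherever two circles cross. We need arbitrary faces, since triangulating $G$ first could increase the optimum. Our right angles come from a power diagram of the disks, as in the quadrilateral meshes of Bern and Eppstein [5].

**Theorem 1.** *Given a good set $P$, we can mesh $G$ in polynomial time with $O(n+|P|)$ right triangles. The Steiner points on the edges of $G$ are the points of $P$ and the midpoints of the subsegments.*

**Proof:** Take the closed unit disks about the vertices and the closed diametral disks of the subsegments. The *power* of a point with respect to a disk is its squared distance from the center minus the squared radius. The *cell* of a disk consists of those of its points at which no other disk has smaller power. The cells are convex and tile the union of the disks. Each point of $P$ lies in exactly two disks, which are tangent there. Since a difference of powers is affine, each open subsegment lies in the interior of its own cell.

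No point $y$ lies in three cells. Such a point would lie off $G$, in the cells of subsegments on three different edges. The segments from $y$ to the three centers stay in these cells, so they cross no edge. But by (G1), Lemma 3 applies at the center of the largest of the three disks, and one of the edges separates the other two.

Consequently two cells that meet share either a point of tangency or the whole common chord of their disks. By planarity there are $O(n+|P|)$ such contacts. At each end of a shared chord, add a small disk tangent to both disks and disjoint from all others. It cuts off a three-sided gap. Every other uncovered region of the hull is now bounded by arcs meeting at tangencies. Connect the holes of these regions by repeatedly adding the diametral disk of a closest pair of points on different boundary components. Then apply Lemma 2.

Join the centers of the disks around each gap. The resulting triangles and quadrilaterals tile the hull, since each cell is a union of sectors over its exposed arcs and triangles over its half-chords. Their sides cover $G$. On each side, mark the point of tangency or the midpoint of the shared chord. It remains to triangulate each polygon, using only its corners and marks as boundary vertices.

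Divide the polygon according to which of its three or four disks has least power. Each half-side lies in the region of the center at its end, so each region is star-shaped from its center. The boundaries between regions therefore form a tree. Its leaves are the marks, and its leaf edges are perpendicular to the sides. Join each center to the tree vertices on its region. All triangles on leaf edges are right triangles.

Only a quadrilateral $c_1c_2c_3c_4$ can have another tree edge. Write $p_{ij}=p_{ji}$ for the mark on $c_ic_j$. Let the extra edge be $ww'$, with $w$ adjacent to $p_{12},p_{14}$ and $w'$ adjacent to $p_{23},p_{34}$. The lines $ww'$ and $c_2c_4$ meet perpendicularly at a point $f$. If $f$ lies on the segment $ww'$, we add $c_2f$ and $c_4f$ and are done.

Otherwise, say $w$ lies between $f$ and $w'$. Let $t=|w'p_{23}|=|w'p_{34}|$. The power of $w'$ with respect to the second disk is $t^2$, and that of $w$ is nonnegative, so
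$$t^2\ge |w'f|^2-|wf|^2>|ww'|\,|w'f|.$$
For $i=2,4$, the line through $w$ perpendicular to $c_iw'$ meets the ray $w'p_{i3}$ at a point $q_i$. By similar triangles, $|w'q_i|=|ww'|\,|w'f|/t$. This distance is less than $t$ and is the same for both values of $i$. Each of the quadrilaterals $c_2ww'q_2$, $c_4ww'q_4$, and $c_3q_2w'q_4$ thus has diagonals that cross at right angles, and we cut it along them. Together with the four right triangles $c_ip_{i3}q_i$ and $c_3p_{i3}q_i$, these pieces replace the triangles around $w'$. □

## 3 Convex Polygons

Before approximating the minimum, we show that it is hard to find exactly. Consider a thin isosceles triangle with apex angle $\theta$ and one extra vertex near the middle of each leg. To triangulate it without obtuse angles or further vertices, the segment joining the extra vertices must be perpendicular to one of the legs. Their distances from the apex then have ratio $\cos\theta$ or $1/\cos\theta$. A row of such triangles with a common apex therefore makes a sequence of binary choices, whose logarithms add.

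A convex polygon has no interior edges to serve as the legs. We force them into the mesh with small circular arcs, whose normals converge where we want the extra vertices.

**Theorem 2.** *Given a strictly convex polygon with $n$ rational vertices and an integer $k$, it is NP-hard to distinguish between the following cases.*

1. *There is an acute triangulation with $k$ Steiner points and $n+2k-2$ triangles.*
2. *Every nonobtuse triangulation has more than $k$ Steiner points and more than $n+2k-2$ triangles.*

**Proof:** We reduce from the NP-complete Partition problem [10]: given positive integers $a_1,\dots,a_m$, with $m\ge2$, are there signs $\sigma_i=\pm1$ such that $\sum\sigma_ia_i=0$?

*The polygon.* Let $N=C\sum a_i$ for a large absolute constant $C$. Terms written $o(1)$ tend to zero uniformly as $C$ grows. Put
$$w_i=a_iN^{-6},\qquad \cos\theta_i=e^{-w_i},\qquad M=40m,\qquad \varphi=N^{-10},\qquad \psi=M\varphi/2 .$$
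Then $\theta_i\ge N^{-3}$, $\sum\theta_i\le N^{-2}$, and $\psi\le N^{-9}$.

Place $c_0,\dots,c_m$ counterclockwise on the unit circle about the origin $O$, with angle $\theta_i$ between $c_{i-1}$ and $c_i$. On the unit circle about $c_i$, take the arc of length $2\psi$ with midpoint $2c_i$. Call its clockwise end $t_i^-$ and its other end $t_i^+$. For $0<i<m$, replace the arc by $M$ equal chords, forming the $i$th *fan*.

The polygon visits $O$, $c_0$, $t_0^+$, the fans in order, $t_m^-$, and $c_m$. It is strictly convex, turning by at least $\varphi$ at each vertex. We round its coordinates to within $N^{-30}$, which takes polynomial time. This changes each angle considered below by $O(N^{-20})$, less than any of our margins. Let $k=m-1$, $s_0=c_0$, and $s_m=c_m$.

*From a partition to a mesh.* Given the signs, place Steiner points $s_i=\lambda_ic_i$ for $0<i<m$, where
$$\ln\lambda_i=(1-\psi)\sum_{j\le i}\sigma_jw_j .$$
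This formula also gives $\lambda_0=\lambda_m=1$. Since $|s_i-c_i|\le N^{-5}$, the point $s_i$ is within $\varphi/4$ of the center line of the strip of each chord of its fan. Joining it to the fan gives acute triangles, with margin $\Omega(\varphi)$.

Between the $(i-1)$st and $i$th rays we use three more triangles. Suppose $\sigma_i=-1$; the other case is the mirror image. Write $\theta=\theta_i$ and $\alpha=\angle Os_is_{i-1}$. The law of sines gives
$$\lambda_i/\lambda_{i-1}=\cos\theta+\cot\alpha\,\sin\theta . \tag{1}$$
The left side is $e^{\psi w_i}\cos\theta$, so $\alpha=\pi/2-(1+o(1))\psi\theta/2$. The angles of the three triangles are as follows, with each small term correct to a factor $1+o(1)$.

| Triangle | Angles, in the order of the vertices |
|---|---|
| $O\,s_{i-1}\,s_i$ | $\theta,\quad \pi/2-\theta,\quad \pi/2-\psi\theta/2$ |
| $t_i^-\,s_{i-1}\,s_i$ | $\theta,\quad \pi/2-\theta,\quad \pi/2-\psi$ |
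| $s_{i-1}\,t_{i-1}^+\,t_i^-$ | $2\theta,\quad \pi/2-\theta/2,\quad \pi/2-3\theta/2$ |

All are acute with margin at least $N^{-13}$. There are $(m-1)M+3m=n+2k-2$ triangles, so case 1 holds.

*From a mesh to a partition.* A triangulation with $b$ boundary and $j$ interior Steiner points has $n+b+2j-2$ triangles. If case 2 fails, there is therefore a nonobtuse mesh with $b+2j\le2k$. We first locate its Steiner points.

By Lemma 1, the strip of each chord contains a mesh vertex not on that chord, whether or not the chord is subdivided. Within the polygon, the strips of the $i$th fan stay within $O(\psi)$ of the ray $Oc_i$. This vertex is therefore $O$ or a Steiner point, and there are at most $2m-1$ candidates.

Each strip lies within $0.6\varphi$ of a line through $c_i$, and these lines are spaced at angles $\varphi$. A point at distance at least $1/10$ from $c_i$ thus lies in at most $13$ of the strips. Since $13(2m-1)<M$, some strip contains a Steiner point $s_i$ within $1/10$ of $c_i$. The points $s_1,\dots,s_{m-1}$ are distinct and interior, so there are no other Steiner points. The two outermost strips of a fan miss $O$. Hence $s_it_i^-$ and $s_it_i^+$ are mesh edges, as are the polygon sides $s_0t_0^+$ and $s_mt_m^-$.

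Let $\lambda_i=|Os_i|$. The point $s_{i-1}$ is at distance $O(\theta_i)$ from the line $s_it_i^-$. Its projection lies $\lambda_{i-1}-\lambda_i+O(\theta_i^2)$ beyond $s_i$, and at least $1/2$ short of $t_i^-$. As it is outside the open diametral disk of $s_it_i^-$, we get $\lambda_{i-1}-\lambda_i\le O(\theta_i^2)$. By symmetry, $|\lambda_{i-1}-\lambda_i|=O(\theta_i^2)$.

The vectors $s_i-s_{i-1}$ therefore all have the same direction to within $O(N^{-2})$. In particular the strip of $s_{i-1}s_i$ contains no other $s_l$. Its closed diametral disk then contains no other mesh vertex, so it is an edge of every Delaunay triangulation, including our mesh. By the strip condition, the triangle on its inner side has third vertex $O$.

On its outer side is the quadrilateral $s_{i-1}s_it_i^-t_{i-1}^+$, which the mesh must cut by a diagonal. This leaves the angle at one of $s_{i-1},s_i$ uncut, and so at most $\pi/2$. Suppose it is the angle at $s_i$. The directions from $s_i$ to $O$ and to $t_i^-$ are opposite to within $O(\psi)$, so
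$$\pi/2-O(\psi)\le\angle Os_is_{i-1}\le\pi/2 .$$
Applying (1) with $\theta=\theta_i+O(\psi)$ gives $\ln(\lambda_i/\lambda_{i-1})=-w_i+O(\psi)$. The other diagonal gives $w_i+O(\psi)$. Summing over $i$, we obtain signs with
$$\Bigl|\sum\sigma_ia_i\Bigr|=O(N^6m\psi)<1 .$$
The sum is an integer, so it is zero. □

## 4 Local Spacing

We return to general graphs, and ask how far apart the vertices of a nonobtuse mesh can be near a given point of an edge. Distance to other edges is the wrong measure, since a long rectangle needs only two triangles. What matters is whether a path propagating across the edges comes near a vertex, or comes back near itself with too much sideways drift.

Let $x$ be interior to an edge, and choose one side as the direction of travel. On that side, inflate a disk tangent to the edge at $x$ until it touches $G$ elsewhere. Its diameter, possibly infinite, is the *length* of the *step* from $x$. If it touches just one other point $x'$, interior to an edge, the step ends at $x'$, and the next step leaves from the far side of that edge.

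Steps are reversible, so $x=x_0$ lies on a *trajectory* $\dots,x_{-1},x_0,x_1,\dots$. If the step from $x_i$ to $x_{i+1}$ has length $h_i$, we define *times* by $T_0=0$ and $T_{i+1}=T_i+h_i^2$. We write $x+u$ for the point on the same edge as $x$, at signed distance $u$ to the traveler's right.

**Lemma 4.** *Let $x$ lie on an edge $e$, at distance at least $R$ from every vertex. Suppose an edge $e'$ passes within $R/40$ of $x$, and no edge separates $e$ from $e'$ in the disk of radius $R$ about $x$. Then there is a point $x'$ on $e'$ such that, for $|u|\le R/10$, the step from $x+u$ toward $e'$ ends at $x'+u$. The squared lengths of these steps are within a factor of two of each other. If one has length $h$, then each of its ends is at distance between $h/2$ and $h$ from the other edge, and projects onto that edge within $h^2/R$ of the other end.*

**Proof:** The lines of $e$ and $e'$ meet at distance $s\ge R$ from $x$, at an angle whose sine is at most $1/40$. Parallel lines are the limiting case. The circles inscribed between them at $x+u$ and at $x$ are homothetic, with ratio $1\pm u/s\in[0.9,1.1]$. In such a circle of diameter $h$, the chord joining the tangencies makes an angle at most $h/(1.8R)$ with both normals. This gives the estimates.

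These circles stay within $R/3$ of $x$. A third edge meeting one would lie between $e$ and $e'$, and so would separate them by Lemma 3. □

The lemma applies to any step from $x$ of length at most $R/40$. Each trajectory we use will, for the relevant $r$, stay at distance at least $80r$ from the vertices and have steps of length at most $2r$. We can then *shift* it by any $|u|\le8r$ to get another trajectory, changing elapsed times by at most a factor of two.

If such a trajectory visits one edge at points $x_i$ and $x_j$ at most $8r$ apart, it crosses in the same direction both times. Otherwise, with $i<j$, the trajectory backward from $x_j$ would be a shift of the trajectory forward from $x_i$. Halfway between them, either one crossing would have both directions or a step would join an edge to itself.

Call $x$ *$r$-regular* if its trajectory, followed both ways as long as $|T_i|\le r^2$, satisfies two conditions:

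- **(R1)** Every $x_i$ is at distance at least $100r$ from every vertex.
- **(R2)** If $x_i$ and $x_j$ lie on the same edge and $|x_i-x_j|\le r$, then $|x_i-x_j|\le|T_i-T_j|/r$.

The *spacing* $\rho(x)$ is the largest $r$ of the form $2^l$, with $l$ an integer, for which $x$ is $r$-regular.

**Lemma 5.** *If $x\in X$ is at distance $D$ from the nearest vertex, then $D/(2000n)\le\rho(x)\le D/100$. We can compute $\rho(x)$ in time polynomial in $n$ and $\log\Delta$.*

**Proof:** The upper bound is (R1). A trajectory inside a vertex-free disk never meets an edge twice, because the parts of the disk ahead of successive chords are nested. There are fewer than $3n$ edges. If $r\le D/(1000n)$, then $3n$ steps of length at most $r$ stay within $D/300$ of $x$. So the time runs out within $3n$ steps in each direction, no edge is repeated, and $x$ is $r$-regular.

For any $r$, while (R1) holds, $3n$ consecutive steps repeat an edge and so have total length at least $100r$. By the Cauchy–Schwarz inequality they take time $\Omega(r^2/n)$. Testing regularity thus involves $O(n^2)$ steps, and there are $O(\log n)$ values of $r$ to try. □

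**Lemma 6.** *Let $r=\rho(x)$ and $y=x_i+u$, where $|T_i|\le r^2/4$ and $|u|\le r$. Then $r/2\le\rho(y)\le2r$.*

**Proof:** By induction on steps, the trajectory of $y$ out to time $r^2/4$ is a shift of a part of the trajectory of $x$ with $|T_j|\le3r^2/4$. It stays at distance at least $99r$ from the vertices. Shifting preserves the distances in (R2) and at worst halves the times. Hence $y$ is $(r/2)$-regular.

If $\rho(y)\ge4r$, the same argument with $x$ and $y$ exchanged would give $\rho(x)\ge2r$. □

The next lemma is our lower bound.

**Lemma 7.** *Let $P^*$ be the vertex set of any nonobtuse mesh of $G$, and let $d(x)$ be the distance from $x$ to $P^*$. Then $\rho(x)\ge d(x)/2000$ for all $x\in X$. Consequently, for every edge $e$,*
$$\int_{X\cap e}\frac{dx}{\rho(x)}=O\bigl(|P^*\cap e|\log\Delta\bigr).$$

**Proof:** If $y$ lies on a mesh edge, the disk about $y$ through the nearer end lies in the diametral disk of that edge. By Lemma 1, this end is a nearest point of $P^*$. So along each mesh edge, $d$ rises with slope one to the midpoint and then falls with slope one.

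Let $D=d(x)>0$ and $r\le D/1000$. Consider a step of length $h\le2r$ from $y$ to $y'$, where $d(y)\ge D/2$. Let $y''$ be the projection of $y$ onto the edge of $y'$. A nearest mesh vertex to $y''$ lies on that edge, so Pythagoras gives
$$d(y)^2\le d(y'')^2+h^2 .$$
Thus $d(y)\le d(y'')+h^2/d(y)$. Also $|y'-y''|\le2h^2/D$ by Lemma 4. The same reasoning applies in reverse, with $d(y')\ge D/3$, and yields
$$|d(y)-d(y')|\le5h^2/D. \tag{2}$$
Summing (2) shows that $d\ge0.9D$ along the trajectory of $x$ out to time $r^2$. This proves (R1).

For (R2), let $x_i$ and $x_j$ lie within $r$ of each other on one edge. They lie in the same mesh edge, far from its ends. For $u=0$ or $u=r$, its midpoint is not strictly between $x_i+u$ and $x_j+u$. Summing (2) along the trajectory shifted by this $u$ gives
$$|x_i-x_j|=|d(x_i+u)-d(x_j+u)|\le10\,|T_i-T_j|/D\le|T_i-T_j|/r .$$
So $x$ is $r$-regular.

With Lemma 5, we now have $\rho\ge\max(d,1/n)/2000$ on $X$. Each mesh edge therefore contributes $O(\log(n\Delta))=O(\log\Delta)$ to the integral. □

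## 5 Near-Minimum Meshes

We next build a good set with density $O(1/\rho)$. It is made of short pieces of trajectories. Each piece is bent slightly, either to close up on itself or to end on another piece. Fix $\varepsilon=1/1000$. The algorithm has four stages.

1. *Protect vertices.* Let $P$ consist of the two extreme points of $X$ on each edge.
2. *Add strands.* Sweep each segment $X\cap e$ from one end to the other, advancing from each point $z$ by $\varepsilon\rho(z)$. If $P$ has no point on $e$ within $\varepsilon\rho(z)$ of $z$, make $z$ a *seed* and add its strand to $P$.
3. *Add tails* to both ends of each open strand.
4. *Mesh* the result by Theorem 1.

To define strands, let $z=x_0$ be a seed and $r=\rho(z)$. Suppose some $x_k$, with $0<T_k\le r^2/4$, lies on the edge of $z$ within distance $r$ of $z$. Take the least such $k$ and write $x_k=z+\delta$. By (R2), $|\delta|\le T_k/r\le r/4$. The strand is *closed*, and consists of the points
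$$x_i-\delta\,T_i/T_k\qquad(0\le i<k).$$
For $i=k$ this formula returns to $z$. If there is no such $k$, the strand is *open*, and consists of the $x_i$ with $|T_i|\le\tau$, where $\tau=r^2/32$.

By the sweep rule and Lemma 6, after stage 2
$$\text{every }y\in X\text{ has a point of }P\text{ on its edge within distance }4\varepsilon\rho(y). \tag{3}$$

To define the forward tail of an open strand, let $x_k$ be the last point with $T_k\le2\tau$. If $T_k<3\tau/2$, add the $x_i$ with $\tau<T_i\le T_k$. In this case the next step has length more than $r/8$. Otherwise let $x_k+\delta$ be the nearest point on the same edge that was placed in stages 1 and 2, and add
$$x_i+\delta\,\frac{T_i-\tau}{T_k-\tau}\qquad(\tau<T_i\le T_k).$$
Here $|\delta|\le8\varepsilon r$ by (3) and Lemma 6. The backward tail is symmetric.

All of these points, shifted or not, lie in $X$. If the trajectory stays at distance at least $2$ from the vertices, this follows from (R1), since shifts are at most $r/4$. If it comes within $2$ of a vertex $v$, then $r\le1/50$. Its steps then reach only edges incident to $v$, and preserve distance from $v$. In that case a closed strand has $\delta=0$, and along a tail the distance from $v$ is interpolated between two values that are at least $1$.

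**Lemma 8.** *If a step from a point $p\in P$ has length $h\le\rho(p)/16$ and ends at $p'$, then $P$ has a point on the edge of $p'$ within $4h^2/\rho(p)$ of $p'$.*

**Proof:** From a point of stage 1, such a step ends exactly at another point of stage 1.

On a strand or tail whose seed has spacing $r$, the shifts applied to $x_i$ and $x_{i+1}$ differ by at most $h_i^2/r$. For closed strands this holds because $|\delta|/T_k\le1/r$. For tails it holds because $|\delta|/(\tau/2)\le512\varepsilon/r$. Since $h_i^2\le2h^2$ and $\rho(p)\le2r$, the neighboring point serves.

Finally, a tail ends either before a step longer than $r/8\ge\rho(p)/16$, or at a point of stages 1 and 2, which we have already treated. □

**Lemma 9.** *The set $P$ is good.*

**Proof:** Let $I$ be a subsegment of $e$, with midpoint $x$ and closed diametral disk $B$. Let $r=\rho(x)$. By (3), $|I|\le8\varepsilon r$, so (R1) gives (G1).

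Suppose $B$ contains a point $p\in P$ off $e$. Choose $I$ and $p$ so that the segment $xp$ crosses as few edges as possible. Within a vertex-free disk, this number depends only on the edges containing the ends of the segment.

We claim the number is zero. Otherwise let $e'$ be the first edge crossed. By minimality, the chord $e'\cap B$ contains no point of $P$. It lies in $X$, and hence in one subsegment $I'$. The cap of $B$ beyond this chord lies in the diametral disk of the chord, and so in that of $I'$. Then $I'$ and $p$ form a counterexample with fewer crossings.

Lemma 4 therefore applies to $e$ and the edge of $p$, with $R=100r$. It gives $p=x'+u$ with $|u|\le12\varepsilon r$, so $\rho(p)\ge r/2$ by Lemma 6. The step from $p$ to $e$ has length $h\le12\varepsilon r\le\rho(p)/16$.

Let $f\in I$ be the projection of $p$. By Lemmas 4 and 8, some point of $P$ on $e$ is within $9h^2/r$ of $f$. The product of the distances from $f$ to the ends of $I$ is thus at most
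$$(9h^2/r)(8\varepsilon r)<h^2/4\le|p-f|^2 .$$
This places $p$ outside $B$, a contradiction. □

**Lemma 10.** *For each $y\in X$, only $O(1)$ points of $P$ lie on the edge of $y$ within $\varepsilon\rho(y)$ of $y$.*

**Proof:** Stage 1 contributes at most two. Suppose a seed $z$ of spacing $r$ contributes a point through its strand or tails. Two uses of Lemma 6 give $\rho(y)/4\le r\le4\rho(y)$.

First, this seed contributes only once. Suppose two of the trajectory points it uses satisfy $x_j=x_i+u$, with $i<j$ and $|u|\le r$. Shifting the trajectory between $x_i$ and $z$ by $u$ shows that $x_{j-i}=z+u$. For a closed strand this contradicts the minimality of $k$. For an open strand we get
$$T_{j-i}\le|T_j|+2|T_i|\le3r^2/16,$$
so the strand would have been closed. Hence these trajectory points are more than $r$ apart on any one edge, and more than $r/2$ apart after shifting.

Second, there are $O(1)$ such seeds. The point $y$ is a shift, by at most $r/2$, of a point within time $r^2/4$ of $z$. Therefore $z=y_j+u$, where $|u|\le r/2$ and $y_j$ has time $T$ on the trajectory of $y$, with $|T|\le r^2/2$. Classify the seeds by $r$, by $u$ in intervals of length $\varepsilon r/2$, and by $T$ in intervals of length $\varepsilon r^2/20$. There are $O(1/\varepsilon^2)$ classes.

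Suppose $z$ and a later seed $z'$ share a class. Then the trajectory of $z$ reaches, within time $\varepsilon r^2/10$, a point $x_l$ on the edge of $z'$ and within $\varepsilon r/2$ of it. If the strand of $z$ is open, it contains $x_l$.

If the strand is closed, follow it around from $z$ alongside the trajectory. A step of length $h$ from a strand point ends within $2h^2/r$ of the next strand point, and $h^2$ is at most twice the time of the corresponding trajectory step. The strand therefore has a point on the edge of $x_l$ within $4|T_l|/r\le0.4\,\varepsilon r$ of it.

In either case $P$ already had a point on the edge of $z'$ within $\varepsilon\rho(z')$ of it, so $z'$ could not have become a seed. □

**Theorem 3.** *In time polynomial in $n$ and $\log\Delta$, we can mesh any planar straight line graph by right triangles, using $O(\log\Delta)$ times as many triangles as its smallest nonobtuse mesh. On each input edge, the number of mesh vertices is $O(\log\Delta)$ times the least number that any nonobtuse mesh has on that edge.*

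**Proof:** By Lemma 6, each complete advance of the sweep covers an interval on which the integral of $1/\rho$ is at least $\varepsilon/2$. Lemmas 10 and 7 then give
$$|P\cap e|=O\Bigl(1+\int_{X\cap e}\frac{dx}{\rho(x)}\Bigr)=O\bigl(|P^*\cap e|\log\Delta\bigr)$$
for every nonobtuse mesh with vertex set $P^*$. Both $n$ and $\sum_e|P^*\cap e|$ are at most a constant times the number of triangles in that mesh. Lemma 9 and Theorem 1 now give the size bounds.

For the running time, Lemma 5 bounds $1/\rho(x)$ by $2000n\sum_v1/|x-v|$, summed over the vertices. Each sweep thus visits $O(n^2\log\Delta)$ points. Each strand with its tails has $O(n^2)$ points, and each value of $\rho$ takes polynomial time. □

Lemma 7 uses only the emptiness of the diametral disks along the edges of $G$. The same set $P$, together with the input vertices, therefore approximates the smallest subdivision of $G$ into Gabriel edges within a factor $O(\log\Delta)$.

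## 6 Conclusions

Minimum nonobtuse triangulation is NP-hard already for convex polygons, while its number of triangles can be approximated for all planar straight line graphs within a factor logarithmic in $\Delta$.

Several problems are left. Our reduction uses coordinates with polynomially many bits; is the problem strongly NP-hard, and is it in NP? Our approximation bounds the size of the whole mesh; can one also approximate the number of Steiner points when that number is much smaller than $n$? Is there a similar algorithm for conforming Delaunay triangulations, to which Lemma 7 does not apply? Finally, the factor $\log\Delta$ arises only because our subsegments shrink gradually where an optimal mesh may change size abruptly. Can it be replaced by a constant?
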